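\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A short proof of the limit law for random coverage of a manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a closed subset of a compact $C^2$ manifold with boundary $A \subset \R^m$, of dimension $d \geq 2$. Let $R_{n,k}$ be the least radius for which the balls around $n$ independent uniform points of $A$ cover $B$ at least $k$ times. Penrose and Yang found the limiting distribution of $R_{n,k}$. We give a short proof of their theorem that uses no earlier result on coverage and no dissection of the manifold. Conditioning on a single location being uncovered gives a linear differential equation for the limiting Laplace transform of the size of the uncovered set, and the coverage probability is the value of the solution at infinity. The proof also shows that their regularity assumptions on $B$ can be dropped.
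\end{abstract}

\section{Introduction}

Scatter $n$ independent uniform points over a space $A$, and grow balls around them at a common speed. The \emph{coverage threshold} of a set $B \subset A$ is the radius at which the last uncovered location of $B$ disappears. This article concerns its distribution for large $n$.

When $A$ is a Euclidean domain and $B$ stays away from its boundary, the limit law goes back to Hall \cite{Hall} and Janson \cite{Janson}; the latter also treated closed manifolds. Newer proofs in settings without boundary effects count one distinguished point in each uncovered region, or \emph{hole}. Penrose and Yang \cite{PYrate} use lowest points, and Reani and Bobrowski \cite{RB} use local maxima of a distance function. Both obtain rates of convergence, and both need a substantial estimate on pairs of distinguished points.

When $B$ reaches the boundary of $A$ the answer changes, since a ball centred on the boundary catches only half as many sample points. Penrose \cite{Pen} found the limit for $B=A$ a smoothly bounded Euclidean domain. He reduced coverage of a boundary layer to coverage of the boundary itself, and then applied the Hall--Janson theorem for balls of random radius in one dimension fewer.

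Penrose and Yang \cite[Theorem 2.1]{PY} extended this to manifolds with boundary and to more general $B$. They cut the manifold into pieces on two scales, flatten the pieces, reassemble them in Euclidean space, and check that the seams can be ignored. This is done once for the interior and once for the boundary, and each time the limit is imported from \cite{Pen}. We know of no other proof of their theorem.

Here we prove it directly, for all dimensions $d \geq 2$ and all multiplicities of coverage, for binomial and Poisson samples, and for geodesic and Euclidean balls. The set $B$ need only be closed. Instead of counting the holes, we measure their total size. The geometry then reduces to volumes of unions of balls, for which a first-order approximation of the manifold suffices, and one argument handles the interior and the boundary together. Beyond calculus and elementary probability, we use only the Lebesgue density theorem and basic properties of Poisson processes \cite{LP}.

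Several of the ideas have a history. Studying extremes through the time spent in a rare set is Berman's sojourn method \cite{Ber82,Ber83}. Hall \cite{Hall} showed that holes resemble cells of a Poisson hyperplane tessellation. Recovering the number of clumps from the harmonic mean of their sizes is part of Aldous's clumping heuristic \cite{Aldous}. Our differential equation expresses the familiar size-bias characterization of compound Poisson laws; see \cite{AGK}. One- and two-point vacancy probabilities in Euclidean domains with boundary were estimated in \cite{HPY} for a different coverage problem. Our contribution is to combine these ideas with a measure of size that treats both kinds of hole alike, and with a deterministic lemma (Lemma \ref{l:mass}) that passes from size to complete coverage.

\section{Statement of results}

\subsection{Mathematical framework}

The setting is that of \cite{PY}. Fix integers $m \geq d \geq 2$ and $k \geq 1$. Let $\cM$ be a $d$-dimensional $C^2$ submanifold of $\R^m$, and $A$ a non-empty compact $C^2$ submanifold-with-boundary of $\cM$ (see Section \ref{s:manifolds}); its boundary $\partial A$ may be empty. Write $v$ for Riemannian volume, $\tv$ for surface measure on $\partial A$, $\dist$ for geodesic distance in $\cM$, and $B(x,r)$ for the closed geodesic ball. Put $f_0 := 1/v(A)$ and $\mu := f_0\, v(A \cap \cdot)$.

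Take independent points $X_1, X_2,\ldots$ with law $\mu$, and an independent unit rate Poisson counting process $(Z_t)_{t \geq 0}$. Then $\Po_t := \{X_1,\ldots,X_{Z_t}\}$ is a Poisson process with intensity measure $t\mu$. The \emph{$k$-coverage thresholds} of a closed set $B \subset A$ are
\[
R_{n,k} := \inf\big\{ r>0 : \#(\{X_1,\ldots,X_n\} \cap B(x,r)) \geq k \text{ for all } x \in B \big\},
\qquad R'_{t,k} := R_{Z_t,k},
\]
with $\inf \emptyset := \infty$. Let $\lambda_j$ be $j$-dimensional Lebesgue measure and $\omega_j$ the volume of the unit ball of $\R^j$, with $\omega_0 := 1$. Set
\begin{equation}\label{e:cdk}
\kappa := d+k-3+\frac1d, \qquad
c_{d,k} := \frac{\omega_{d-1}^d}{4^{d-1}(k-1)!}
\Big(\frac{2}{\omega_d}\Big)^{d-2+1/d} \Big(1-\frac1d\Big)^{\kappa}.
\end{equation}

\subsection{Main result}

For Borel $D \subset A$ and $\zeta \in \R$, define
\[
\Lambda(D,\zeta) := c_{d,k}\, \tv(D \cap \partial A)\, e^{-\zeta}
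+ \mathbf{1}\{d=2,\ k=1\}\, v(D)\, e^{-2\zeta}.
\]

\begin{theo}\label{t:main}
For every closed $B \subset A$ and every $\zeta \in \R$,
\begin{align*}
&\lim_{n \to \infty} \Pr\Big[ \tfrac12 n f_0 \omega_d R_{n,k}^d - \big(1-\tfrac1d\big) \log(nf_0) - \kappa \log\log n \leq \zeta \Big] \\
&\quad = \lim_{t \to \infty} \Pr\Big[ \tfrac12 t f_0 \omega_d (R'_{t,k})^d - \big(1-\tfrac1d\big) \log(tf_0) - \kappa \log\log t \leq \zeta \Big]
= e^{-\Lambda(B,\zeta)}.
\end{align*}
The same is true if the thresholds are defined with Euclidean balls of $\R^m$.
\end{theo}

\begin{remk}
This is \cite[Theorem 2.1]{PY} and its Euclidean variant, without the two hypotheses made there that $\partial B$ has zero volume and that the relative boundary of $B \cap \partial A$ in $\partial A$ has zero surface measure. The strong laws in \cite{PY} are separate results, which we do not revisit.
\end{remk}

\begin{remk}
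In \cite{Pen,PY} the constant $c_{d,k}$ is written as
\[
\frac{c_{d-1}}{(k-1)!}\, \omega_d^{2-d-1/d} \omega_{d-1}^{2d-3} \omega_{d-2}^{1-d} \Big(1-\frac1d\Big)^{\kappa} 2^{-1+1/d},
\qquad
c_j := \frac{1}{j!}\Big( \frac{\sqrt{\pi}\, \Gamma(1+j/2)}{\Gamma((j+1)/2)} \Big)^{j-1}.
\]
The last bracket equals $\pi\omega_{j-1}/\omega_j$, and the duplication formula gives $j!\,\omega_j\omega_{j-1} = 2^j\pi^{j-1}$. Hence $c_j = 2^{-j}\omega_{j-1}^j\omega_j^{2-j}$, and substituting $j=d-1$ gives \eqref{e:cdk}.
\end{remk}

\subsection{The size of the vacant set}\label{s:vacant}

Fix $\zeta \in \R$, write $\tau := tf_0$, and let $r = r_t > 0$ be any radii such that, as $t \to \infty$,
\begin{equation}\label{e:rt}
L := \tfrac12 \tau \omega_d r^d = (1-1/d)\log \tau + \kappa \log\log t + \zeta + o(1).
\end{equation}
Dependence on $t$ is mostly suppressed. We use two further lengths,
\[
\ell := (\tau r^{d-1})^{-1}, \qquad \delta := r^{1/3}\ell^{2/3}.
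\]
The first is the scale of a hole, and the second is a cut-off. Since $r/\ell = \tau r^d$ is of order $\log t$,
\begin{equation}\label{e:scales}
\ell = o(\delta), \qquad \delta = o(r), \qquad r^2 + \delta^2/r = o(\ell).
\end{equation}

The \emph{vacant set} at radius $\rho$ is
\[
V(\rho) := \{x \in A : \#(\Po_t \cap B(x,\rho)) < k\}, \qquad V := V(r).
\]
Thus $R'_{t,k} \leq r$ if and only if $V \cap B = \emptyset$. Let $h(x) := \dist(x,\partial A) \in [0,\infty]$. Define measures
\begin{gather*}
v_{d-1}(D) := \tv(D \cap \partial A), \qquad v_d(D) := v(D \cap (A \setminus \partial A)), \\
\nu(D) := \ell^{1-d}\, v_{d-1}(D) + \ell^{-d}\, v_d(D \cap \{h > \delta\}).
\end{gather*}
So $\nu$ measures a hole on the boundary by its trace on $\partial A$, and an interior hole by its volume, with $\ell$ as the unit of length.

We next describe the limiting holes. Let $\bH := \R^{d-1} \times [0,\infty)$, identify $\R^{d-1}$ with $\partial \bH$, and write $o$ for the origin. Say that $x \in A$ has \emph{type} $d-1$ if $x \in \partial A$, and type $d$ otherwise. Put $T_{d-1} := \bH$ and $T_d := \R^d$. For $j \in \{d-1,d\}$, let $S_j$ be the set of unit vectors in $T_j$, with its surface measure $d\theta$. Take a Poisson process of pairs $(\theta,p) \in S_j \times \R$ with intensity $\frac12\, d\theta\, dp$. The hyperplanes $\{u \in \R^j : \langle u,\theta\rangle = p\}$ cut $\R^j$ into convex cells, in a way that is translation invariant in law. Let $\Xi_j$ be the cell containing $o$, and let $\xi_j := \lambda_j(\Xi_j)$. For $u_1,\ldots,u_N \in \R^j$,
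\begin{equation}\label{e:cell}
\Pr[u_1,\ldots,u_N \in \Xi_j] = \exp\Big( - \int_{S_j} \max_{i} \langle u_i,\theta\rangle^+ \, d\theta \Big).
\end{equation}
Indeed, $(\theta,p)$ separates some $u_i$ from $o$ when $p$ lies between $-\max_i \langle u_i,-\theta\rangle^+$ and $\max_i \langle u_i,\theta\rangle^+$, and by symmetry these two maxima have the same integral. For $N=1$ the right side of \eqref{e:cell} decays exponentially in $\|u_1\|$, so $\E[\xi_j]<\infty$. Also $o$ is almost surely interior to $\Xi_j$. Hence $0<\xi_j<\infty$ almost surely.

Finally, set
\[
a_{d-1} := \frac{e^{-\zeta}}{(k-1)!} \Big(\frac{2}{\omega_d}\Big)^{d-2+1/d} \Big(1-\frac1d\Big)^{\kappa},
\qquad
a_d := \mathbf{1}\{d=2,\ k=1\}\, \frac{e^{-2\zeta}}{\pi}.
\]

\begin{prop}\label{p:laplace}
Assume \eqref{e:rt}. For every Borel $D \subset A$ and every $s \geq 0$,
\[
\lim_{t \to \infty} \E\big[e^{-s\nu(V \cap D)}\big] = e^{-\psi_D(s)},
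\qquad \text{where} \quad
\psi_D(s) := \sum_{j=d-1}^{d} a_j v_j(D)\, \E\Big[ \frac{1-e^{-s\xi_j}}{\xi_j} \Big].
\]
\end{prop}

\subsection{Overview of the proof}

Section \ref{s:euclid} compares the measure of a union of geodesic balls with its Euclidean counterpart. In Section \ref{s:laplace} we condition on a location $x \in D$ of type $j$ being vacant. Asymptotically, this just adds an independent copy of $\xi_j$ to $\nu(V \cap D)$. The Laplace transform $\Phi$ of $\nu(V \cap D)$ therefore satisfies $\Phi' = -\psi_D' \Phi + o(1)$, which gives Proposition \ref{p:laplace}.

In Section \ref{s:main} we let $s \to \infty$. The only danger comes from holes of very small $\nu$-measure. But if the radius is reduced by a small multiple of $\ell$, which changes $\zeta$ only slightly, then every hole gives rise to vacant mass bounded away from zero.

\subsection{Manifolds}\label{s:manifolds}

A \emph{chart} is a $C^2$ map $g$ from an open set $U \subset \R^d$ into $\R^m$, with derivative of rank $d$ everywhere, which is a homeomorphism onto a relatively open subset of $\cM$. Our assumption on $\cM$ is that images of charts cover it. Our assumption on $A$ is that each point of $\partial A$, its topological boundary in $\cM$, is in the image of a \emph{boundary chart}, meaning one with $g^{-1}(A) = U \cap \bH$. For such a chart, $g^{-1}(\partial A) = U \cap \partial\bH$.

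In a chart with Jacobian matrix $J$, the measure $v$ has density $\sqrt{\det (J^T J)}$. In a boundary chart, $\tv$ has density given by the same formula with the last column of $J$ deleted. In particular $v(\partial A)=0$. Geodesic distance is the infimum of the lengths of connecting paths in $\cM$. A path leaving $A$ must meet $\partial A$, so $B(x,\rho) \subset A$ whenever $x \in A$ and $h(x)>\rho$.

\section{Comparison with Euclidean space}\label{s:euclid}

Write $b(u,\rho)$ for the closed Euclidean ball in $\R^d$. The letters $c$ and $C$ denote positive constants, depending only on $\cM$, $A$, $k$ and $\zeta$, whose values may change between occurrences. Statements involving $t$ are asserted for all large $t$.

As in \cite[Section 3]{PY}, we normalize charts by the Gram--Schmidt procedure.

\begin{lemm}[Almost isometric charts]\label{l:chart}
There exist $\rho_0>0$ and charts $g_x$, $x \in A$, defined on neighbourhoods of $b(o,\rho_0)$ and with $g_x(o)=x$, such that the following hold uniformly in $x \in A$ and $\rho \in (0,\rho_0]$.

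(a) On $b(o,\rho)$, the map $g_x$ multiplies distances and volumes by factors that are $1+O(\rho)$ and lie in $[2/3,3/2]$. Distance in the image may be either geodesic or Euclidean.

(b) If $x \in \partial A$, then $g_x$ is a boundary chart, and it multiplies $(d-1)$-dimensional measure on $\partial\bH \cap b(o,\rho)$ by factors of the same kind.

(c) $B(x,\rho/2) \subset g_x(b(o,\rho))$.
\end{lemm}

\begin{proof}
Cover $A$ by finitely many sets $g(F)$, where $F$ is a compact subset of the domain of a chart $g$ that either is a boundary chart or has image disjoint from $\partial A$. Given $x \in A$, write $x=g(w)$ with $w \in F$ for one of these. Gram--Schmidt gives an upper triangular matrix $Q$ with positive diagonal, continuous in $w$, such that $g'(w)Q$ has orthonormal columns. Set $g_x(u) := g(w+Qu)$. Since $Q\bH=\bH$, this is a boundary chart when $x \in \partial A$.

By compactness, the maps $g_x$ are defined, and have uniformly bounded second derivatives, on a common ball around $o$. So on $b(o,\rho)$ the derivative $g_x'$ is within $O(\rho)$ of the linear isometry $g_x'(o)$. This gives the factors $1+O(\rho)$ for volume and surface measure. Integrating $g_x'$ along the segment from $u$ to $u'$ in $b(o,\rho)$ shows that both $\|g_x(u)-g_x(u')\|$ and the length of the image of the segment are $(1+O(\rho))\|u-u'\|$. The geodesic distance lies between these two quantities. Taking $\rho_0$ small gives (a) and (b).

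The set $g_x(b(o,\rho))$ is compact, and the image of the corresponding open ball is open in $\cM$. Hence a path from $x$ that leaves $g_x(b(o,\rho))$ passes through some $g_x(u)$ with $\|u\|=\rho$. By (a) its length is at least $2\rho/3$, which proves (c).
\end{proof}

\begin{lemm}[Mean numbers of points in balls]\label{l:vol}
As $t \to \infty$, the following hold.

(a) Uniformly in $y \in A$, the quantity $t\mu(B(y,r))$ equals $L+o(1)$ if $y \in \partial A$, equals $2L+o(1)$ if $h(y)>r$, and is at least $L + c\,h(y)/\ell - o(1)$ if $h(y) \leq r$.

(b) For fixed $x \in A$, uniformly in $y \in A \cap B(x,3r)$,
\[
t\mu\big(B(y,r) \setminus B(x,r)\big) \geq c \dist(x,y)/\ell - o(1).
\]

(c) For fixed $x \in A$ of type $j$ and fixed $u_1,\ldots,u_N \in \R^j$,
\[
t\mu\Big( \bigcup_{i} B(g_x(\ell u_i),r) \setminus B(x,r) \Big) \to \int_{S_j} \max_i \langle u_i,\theta\rangle^+\, d\theta .
\]
\end{lemm}

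\begin{proof}
Let $x$ have type $j$, and let $w_1,\ldots,w_N \in b(o,6r)$. If $j=d$, suppose that the balls $B(g_x(w_i),r)$ lie in $A$. By Lemma \ref{l:chart} with $\rho=26r$, the ball $B(g_x(w_i),r)$ contains $g_x(b(w_i,r-Cr^2))$ and is contained in $g_x(b(w_i,r+Cr^2))$, and volumes are distorted by a factor $1+O(r)$. Since $\tau r^{d+1} = r^2/\ell \to 0$, we get
\begin{equation}\label{e:flat}
t\mu\Big(\bigcup_i B(g_x(w_i),r)\Big) = \tau \lambda_d\Big( T_j \cap \bigcup_i b(w_i,r) \Big) + o(1),
\end{equation}
uniformly for each fixed $N$. By subtraction, the same comparison holds for the set differences in (b) and (c).

(a) The first two claims are \eqref{e:flat} with $x=y$ and the single point $w_1=o$. For the third, let $x$ be a point of $\partial A$ nearest to $y$. Then $y=g_x(w)$ with $w \in \bH \cap b(o,2r)$. Let $\alpha \in [0,2r]$ be the last coordinate of $w$. Projecting $w$ onto $\partial\bH$ shows that $h(y) \leq 2\alpha$. Also $\lambda_d(\bH \cap b(w,r)) \geq \frac12\omega_d r^d + c r^{d-1}\alpha$. Now apply \eqref{e:flat}, recalling that $\tau r^{d-1}=1/\ell$.

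(b) Write $y=g_x(w)$ with $w \in T_j$ and $\dist(x,y)/2 \leq \|w\| \leq 6r$, and put $G := b(w,r) \setminus b(o,r)$. Each line parallel to $w$ within distance $r/2$ of $o$ meets $G$ in length at least $\min(\|w\|,r)$. Thus $\lambda_d(G) \geq c r^{d-1}\|w\|$, which settles the case $j=d$. If $w \in \bH$, reflecting a point of $G \setminus \bH$ in $\partial\bH$ preserves its distance from $o$ and does not increase its distance from $w$. So at least half of $G$ lies in $\bH$, which settles the case $j=d-1$.

(c) The ball $b(\ell u_i,r)$ contains $o$, and the ray from $o$ in direction $\theta$ leaves it at distance $r+\ell\langle u_i,\theta\rangle + O(\ell^2/r)$. Integrate in polar coordinates over the cone $T_j$, using $\ell=o(r)$ and $\tau r^{d-1}\ell=1$.
\end{proof}

\section{Proof of Proposition \ref{p:laplace}}\label{s:laplace}

Let $q(a)$ be the probability that a Poisson variable with mean $a$ is less than $k$. Then $q$ is decreasing, and
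\begin{equation}\label{e:q}
q(a+a') \leq q(a)q(a'), \qquad q(a) \leq Ce^{-a/2}, \qquad
q(a) \sim \frac{a^{k-1}e^{-a}}{(k-1)!} \ \text{ as } a \to \infty.
\end{equation}
The first inequality holds because a sum of two independent Poisson variables can be less than $k$ only if both are. Note that $\Pr[x \in V] = q(t\mu(B(x,r)))$ for $x \in A$.

\begin{lemm}[Mean vacancy]\label{l:mean}
The measure $\Pr[x \in V]\,\nu(dx)$ converges in total variation to $a_{d-1}v_{d-1}+a_dv_d$ as $t \to \infty$.
\end{lemm}

\begin{proof}
By \eqref{e:rt} we have $L \sim (1-1/d)\log t$, and
\[
\ell^{-1} = \tau^{1/d}(2L/\omega_d)^{1-1/d}, \qquad
e^{-L} \sim \tau^{-1+1/d}(\log t)^{-\kappa}e^{-\zeta}.
\]
Since $(d-1)(1-1/d) = d-2+1/d = \kappa-(k-1)$, it follows from \eqref{e:q} that $\ell^{1-d}q(L) \to a_{d-1}$. Similarly,
\[
\ell^{-d}q(2L) \sim \frac{\tau^{-1+2/d}\,(2L)^{d+k-2}\,e^{-2\zeta}}{\omega_d^{d-1}\,(k-1)!\,(\log t)^{2\kappa}} \to a_d .
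\]
Indeed, for $d \geq 3$ the power of $\tau$ is negative, while for $d=2$ the expression is asymptotic to $(\log t)^{1-k}e^{-2\zeta}/(\pi (k-1)!)$. By Lemma \ref{l:vol}(a), therefore, $\ell^{1-d}\Pr[x \in V] \to a_{d-1}$ uniformly on $\partial A$, and $\ell^{-d}\Pr[x \in V] \to a_d$ uniformly on $A \cap \{h>r\}$.

It remains to see that the layer $\{0<h \leq r\}$ is negligible. For small $\rho$, the compact $(d-1)$-dimensional manifold $\partial A$ is covered by $O(\rho^{1-d})$ balls of radius $\rho$, so $v_d(\{h \leq \rho\}) \leq C\rho$. In particular the $v_d$-measure of the layer tends to zero. For $x \in A$ in the layer, Lemma \ref{l:vol}(a) and \eqref{e:q} give
\[
\Pr[x \in V] \leq q(L-1)\, q(c\,h(x)/\ell) \leq C\ell^{d-1}e^{-c\,h(x)/\ell}.
\]
Summing over the slices $\{(i-1)\ell < h \leq i\ell\}$, $i \in \N$, we obtain
\[
\ell^{-d}\int_{\{\delta<h \leq r\}} \Pr[x \in V]\, v_d(dx) \leq C\sum_{i > \delta/\ell} i e^{-ci},
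\]
which tends to zero by \eqref{e:scales}.
\end{proof}

Write $\Pr_x$ and $\E_x$ for probability and expectation given $\{x \in V\}$. Under $\Pr_x$, the points of $\Po_t$ outside $B(x,r)$ keep their Poisson law and remain independent of the points inside.

\begin{lemm}[The hole around a vacant location]\label{l:hole}
Fix $x \in A$ of type $j$, fix $K>0$, and let $U := g_x(b(o,K\ell))$. Under $\Pr_x$, the variable $\nu(V \cap U)$ converges in distribution to $\lambda_j(\Xi_j \cap b(o,K))$.
\end{lemm}

\begin{proof}
Let $I := \R^j \cap b(o,K)$, fix $u_1,\ldots,u_N \in I$, and put $y_i := g_x(\ell u_i) \in A$. Since $t\mu(B(x,r)) \to \infty$, the ball $B(x,r)$ holds exactly $k-1$ points of $\Po_t$ with $\Pr_x$-probability tending to one. Given this, these points are independent and uniform in $A \cap B(x,r)$. By Lemma \ref{l:chart} and $\ell=o(r)$, they all lie in $B(x,r-2K\ell)$ with probability tending to one, and then they lie in every $B(y_i,r)$. In that case, $y_1,\ldots,y_N$ are all vacant exactly when $\bigcup_i B(y_i,r) \setminus B(x,r)$ contains no point of $\Po_t$. So by Lemma \ref{l:vol}(c) and \eqref{e:cell},
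\[
\Pr_x[y_1,\ldots,y_N \in V] \to \Pr[u_1,\ldots,u_N \in \Xi_j].
\]

On $U$ we have $\nu=\ell^{-j}v_j$. Indeed, if $j=d$ then $U \subset \{h>\delta\}$, while if $j=d-1$ then $U$ misses $\{h>\delta\}$ because $\ell=o(\delta)$. By Fubini's theorem, Lemma \ref{l:chart} and bounded convergence,
\begin{align*}
\E_x\big[\nu(V \cap U)^N\big]
&= (1+o(1))\int_{I^N} \Pr_x[g_x(\ell u_1),\ldots,g_x(\ell u_N) \in V]\, du_1 \cdots du_N \\
&\to \E\big[\lambda_j(\Xi_j \cap I)^N\big].
\end{align*}
The variables are uniformly bounded, so convergence of all moments gives convergence in distribution.
\end{proof}

Now fix a Borel set $D \subset A$, and write $W := \nu(V \cap D)$.

\begin{lemm}[Conditioning adds one independent hole]\label{l:bias}
Let $j \in \{d-1,d\}$ and $s \geq 0$. For $v_j$-almost every $x \in D$,
\[
\E_x[e^{-sW}] - \E[e^{-s\xi_j}]\, \E[e^{-sW}] \to 0 \qquad \text{as } t \to \infty.
\]
\end{lemm}

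\begin{proof}
By the Lebesgue density theorem, applied in charts, $v_j$-almost every $x \in D$ has type $j$ and satisfies $v_j(B(x,\rho) \setminus D) = o(\rho^j)$ as $\rho \downarrow 0$. Fix such an $x$, and take $K$ and $U$ as in Lemma \ref{l:hole}. Then $\nu(U \setminus D) \to 0$ and $B(x,K\ell/2) \subset U \subset B(x,r)$. Set
\[
W_1 := \nu(V \cap U), \qquad
W_2 := \nu\big((V \cap B(x,3r)) \setminus U\big), \qquad
W_3 := \nu\big((V \cap D) \setminus B(x,3r)\big),
\]
so that $|W-W_1-W_3| \leq W_2+\nu(U \setminus D)$.

For $y \in A \cap B(x,3r)$, Lemma \ref{l:vol}(b) and \eqref{e:q} give
\[
\Pr_x[y \in V] \leq q\big(t\mu(B(y,r) \setminus B(x,r))\big) \leq Ce^{-c\dist(x,y)/\ell}.
\]
By Lemma \ref{l:chart}, $\nu(B(x,i\ell)) \leq Ci^d$ for $1 \leq i \leq 4r/\ell$. Summing over shells of width $\ell$ around $x$ yields
\[
\E_x[W_2] \leq \gamma_K := C\sum_{i > K/2} i^d e^{-ci}.
\]

Both $W_1$ and the event $\{x \in V\}$ are determined by the points of $\Po_t$ in $B(x,2r)$, whereas $W_3$ is determined by the points outside that ball. Hence $\E_x[e^{-s(W_1+W_3)}] = \E_x[e^{-sW_1}]\,\E[e^{-sW_3}]$. Moreover,
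\[
\E|W-W_3| \leq \E\big[\nu(V \cap B(x,3r))\big] \to 0
\]
by Lemma \ref{l:mean}, since the limit measure there has no atoms. As $w \mapsto e^{-sw}$ is $s$-Lipschitz on $[0,\infty)$, these facts and Lemma \ref{l:hole} show that
\[
\limsup_{t \to \infty} \Big| \E_x[e^{-sW}] - \E\big[e^{-s\lambda_j(\Xi_j \cap b(o,K))}\big]\, \E[e^{-sW}] \Big| \leq s\gamma_K .
\]
Let $K \to \infty$ to finish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:laplace}]
Let $\Phi_t(s) := \E[e^{-sW}]$, and note that $\psi_D'(s)=\sum_j a_jv_j(D)\E[e^{-s\xi_j}]$. Using in turn Fubini's theorem, Lemma \ref{l:mean}, and Lemma \ref{l:bias} with bounded convergence, we have for each $s \geq 0$ that
\begin{align*}
-\Phi_t'(s) = \E[We^{-sW}]
&= \int_D \E_x[e^{-sW}]\, \Pr[x \in V]\, \nu(dx) \\
&= \sum_{j=d-1}^d a_j \int_D \E_x[e^{-sW}]\, v_j(dx) + o(1)
= \psi_D'(s)\Phi_t(s)+o(1).
\end{align*}
So the derivative of $e^{\psi_D}\Phi_t$ tends to zero pointwise. On bounded intervals this derivative is bounded uniformly in large $t$, because $|\Phi_t'| \leq \E[W]=O(1)$. Integrating from $0$ to $s$ gives $e^{\psi_D(s)}\Phi_t(s) \to 1$.
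\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We first find the limit of $\psi_D(s)$ as $s \to \infty$. The formula needed is classical, as is the device of matching cells with vertices (see \cite[Chapter 10]{SW}); we include a proof.

\begin{lemm}[Mean reciprocal volume of the cell]\label{l:const}
For $j \in \{d-1,d\}$ we have $\E[1/\xi_j] = \omega_j(\beta_j/2)^j$, where $\beta_d := \omega_{d-1}$ and $\beta_{d-1} := \omega_{d-1}/2$.
\end{lemm}

\begin{proof}
The cell $\Xi_j$ is convex with positive finite volume, so it is bounded. By translation invariance, so is the cell of each rational point, and hence almost surely every cell. Almost surely the hyperplanes are in general position and the first coordinate is non-constant along every edge. So each cell has a unique lowest vertex with respect to that coordinate. Conversely, each vertex is the lowest point of exactly one cell, namely the one bordered by its $j$ upward edges.

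Let each cell send a unit of mass from its lowest vertex and spread it uniformly over itself. For $z,z' \in \Z^j$, let $M(z,z')$ be the expected mass sent from $z+[0,1)^j$ to $z'+[0,1)^j$. Then $M(o,z)=M(-z,o)$, so $\sum_z M(o,z)=\sum_z M(z,o)$. The first sum is the mean number of vertices in $[0,1)^j$. The second is $\E[1/\xi_j]$, by translation invariance.

Let $\sigma(d\theta) := \frac12 d\theta$ on $S_j$, and let $\bar\theta$ be the orthogonal projection of $\theta$ onto $\R^j$. Given $\theta_1,\ldots,\theta_j$, the values of $(p_1,\ldots,p_j)$ for which the $j$ hyperplanes meet in $[0,1)^j$ form a set of volume $|\det(\bar\theta_1,\ldots,\bar\theta_j)|$. Ordered $j$-tuples of distinct points of a Poisson process have as mean measure the $j$-th power of the intensity measure \cite[Chapter 4]{LP}. Thus
\begin{equation}\label{e:det}
\E[1/\xi_j] = \frac{1}{j!}\int |\det(\bar\theta_1,\ldots,\bar\theta_j)|\, \sigma(d\theta_1)\cdots\sigma(d\theta_j).
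\end{equation}

For $w \in \R^i$, the integral of $|\langle e,w\rangle|$ over unit vectors $e \in \R^i$ is $2\omega_{i-1}\|w\|$. With $i=d$, this gives $\int|\langle e,\theta\rangle|\,\sigma(d\theta)=\beta_j$ for every unit vector $e \in \R^j$. Integrate this last identity over the unit sphere of an $i$-dimensional subspace $F \subset \R^j$. With $P_F$ denoting orthogonal projection, the result is
\[
\int \|P_F\theta\|\, \sigma(d\theta) = \frac{i\,\omega_i\,\beta_j}{2\omega_{i-1}}.
\]
The integrand in \eqref{e:det} is the product of the distances of each vector from the span of its predecessors. Integrating out $\theta_j,\ldots,\theta_1$ in that order, the integral equals $\prod_{i=1}^j i\omega_i\beta_j/(2\omega_{i-1}) = j!\,\omega_j(\beta_j/2)^j$.
\end{proof}

In particular $\E[1/\xi_{d-1}] = 4^{1-d}\omega_{d-1}^d$, and $\E[1/\xi_d]=\pi$ when $d=2$. By monotone convergence and \eqref{e:cdk},
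\begin{equation}\label{e:psiinf}
\lim_{s \to \infty}\psi_D(s) = \sum_{j=d-1}^d a_jv_j(D)\,\E[1/\xi_j] = \Lambda(D,\zeta).
\end{equation}

The next lemma holds for every configuration of points in $A$. It also accounts for the layer $\{0<h \leq \delta\}$, which $\nu$ does not see.

\begin{lemm}[Shrinking the balls gives every hole some mass]\label{l:mass}
Given $\eps \in (0,1)$, there exists $\eta>0$ such that for all large $t$,
\[
\nu\big(V \cap B(y,r)\big) \geq \eta \qquad \text{for all } y \in V(r+2\eps\ell).
\]
\end{lemm}

\begin{proof}
Let $y \in V(r+2\eps\ell)$. We claim there is a point $z \in V(r+\eps\ell)$ within distance $8\delta$ of $y$, such that either $h(z)>2\delta$ or $z \in \partial A$. If $h(y)>2\delta$, take $z=y$.

Otherwise $y=g_x(w)$ for some $x \in \partial A$ and $w \in \bH \cap b(o,4\delta)$. Let $\bar w$ be the projection of $w$ onto $\partial\bH$, and take $z := g_x(\bar w) \in \partial A$. By Lemma \ref{l:chart}, any point of $A \cap B(z,r+\eps\ell)$ has the form $g_x(u)$ with $u \in \bH \cap b(o,4r)$ and $\|u-\bar w\| \leq r+\eps\ell+O(r^2)$. Since $u$ and $w$ both have non-negative last coordinate,
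\[
\|u-w\|^2 \leq \|u-\bar w\|^2+\|w-\bar w\|^2 \leq \|u-\bar w\|^2+16\delta^2.
\]
By Lemma \ref{l:chart} and \eqref{e:scales}, it follows that
\[
\dist(g_x(u),y) \leq r+\eps\ell+O(r^2+\delta^2/r) \leq r+2\eps\ell .
\]
Thus $A \cap B(z,r+\eps\ell) \subset B(y,r+2\eps\ell)$. As $\Po_t \subset A$, the claim follows.

By the triangle inequality, $A \cap B(z,\eps\ell) \subset V \cap B(y,r)$. If $z$ has type $j$, the set on the left contains $g_z(\R^j \cap b(o,\eps\ell/2))$, which lies in $\partial A$ if $j=d-1$ and in $\{h>\delta\}$ if $j=d$. By Lemma \ref{l:chart}, its $\nu$-measure is at least $\frac12\omega_j(\eps/2)^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We show that for any radii satisfying \eqref{e:rt},
\begin{equation}\label{e:goal}
\lim_{t \to \infty}\Pr[R'_{t,k} \leq r_t] = e^{-\Lambda(B,\zeta)} = \lim_{n \to \infty}\Pr[R_{n,k} \leq r_n].
\end{equation}
Taking the $o(1)$ term in \eqref{e:rt} to be zero then gives the two stated limits.

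\emph{Upper bound.} For every $s$ we have $\Pr[V \cap B=\emptyset] \leq \E[e^{-s\nu(V \cap B)}]$. Let $t \to \infty$ and then $s \to \infty$. By Proposition \ref{p:laplace} and \eqref{e:psiinf},
\[
\limsup_{t \to \infty}\Pr[R'_{t,k} \leq r] \leq e^{-\Lambda(B,\zeta)}.
\]

\emph{Lower bound.} Let $\eps \in (0,1)$ and $B_\eps := \{x \in A : \dist(x,B) \leq \eps\}$. Choose radii $\hat r$ satisfying \eqref{e:rt} with $\hat\zeta := \zeta-2d\omega_d\eps$ in place of $\zeta$. Define $\hat\ell$ and $\hat\nu$ accordingly, and put $\hat W := \hat\nu(V(\hat r) \cap B_\eps)$. Since
\[
\tfrac12\tau\omega_d(\hat r+2\eps\hat\ell)^d = \tfrac12\tau\omega_d\hat r^d+d\omega_d\eps+o(1) = L-d\omega_d\eps+o(1),
\]
we have $\hat r+2\eps\hat\ell \leq r$, and so $V(r) \subset V(\hat r+2\eps\hat\ell)$. By Lemma \ref{l:mass} applied to $\hat r$, there exists $\eta>0$ such that for large $t$, if $V(r)$ meets $B$ then $\hat W \geq \eta$. Therefore
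\[
\Pr[R'_{t,k} \leq r] \geq \Pr[\hat W<\eta] \geq \E[e^{-s\hat W}]-e^{-s\eta}.
\]
Letting $t \to \infty$ and then $s \to \infty$ as before, we obtain
\[
\liminf_{t \to \infty}\Pr[R'_{t,k} \leq r] \geq e^{-\Lambda(B_\eps,\hat\zeta)}.
\]
Because $B$ is closed, $B_\eps$ decreases to $B$ as $\eps \downarrow 0$, and so $\Lambda(B_\eps,\hat\zeta) \to \Lambda(B,\zeta)$. This proves the first equality in \eqref{e:goal}.

\emph{Binomial samples.} We use the standard sandwich. Let $t^\pm := n \pm n^{2/3}$. By Chebyshev's inequality, $Z_{t^-} \leq n \leq Z_{t^+}$ with probability tending to one, and on this event $R'_{t^+,k} \leq R_{n,k} \leq R'_{t^-,k}$. Since $n^{2/3}r_n^d \to 0$, the radius $r_n$ satisfies \eqref{e:rt} along each of the sequences $t=t^\pm$. So both probabilities $\Pr[R'_{t^\pm,k} \leq r_n]$ tend to $e^{-\Lambda(B,\zeta)}$, and the second equality in \eqref{e:goal} follows.

\emph{Euclidean balls.} The two distances induce the same topology on the compact set $A$, so $\dist(x,y)$ is uniformly small for $x,y \in A$ with $\|x-y\|$ small. For such pairs, Lemma \ref{l:chart} with $\rho=2\dist(x,y)$ gives
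\[
\|x-y\| \leq \dist(x,y) \leq \|x-y\|+C\|x-y\|^2 .
\]
Let $R$ be either of the geodesic thresholds, and $R^*$ its Euclidean counterpart. For small $r$ we then have $\{R \leq r\} \subset \{R^* \leq r\} \subset \{R \leq r+Cr^2\}$. Since $r^2=o(\ell)$, the radii $r+Cr^2$ also satisfy \eqref{e:rt}. Hence \eqref{e:goal} holds for the Euclidean thresholds as well.
\end{proof}

\end{document}
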